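# Hadron Resonance Gas and S-Matrix Thermodynamics from Strongly Coupled Lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical-thermal models assume that confined QCD matter is a gas of its vacuum hadrons, with interactions entering through the S-matrix. From lattice QCD this has been derived only in the first orders of the strong-coupling series, for static and non-interacting hadrons. We prove it non-perturbatively for SU(3) with any number of Wilson flavours, whenever $\beta$ and the hopping parameters are small enough. In each flavour sector and at every temperature, the partial pressure is that of an ideal quantum gas with the exact dispersion relations, plus the Beth–Uhlenbeck integral of the exact two-hadron S-matrix. The error is bounded by a constant times the Boltzmann factor of an energy just below the three-hadron threshold. Resonances and excluded volume both arise from the phase shift, and an exact sum rule ties them together. We also obtain the leading correction to the net-baryon kurtosis and show that it changes sign as the temperature is lowered.

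PACS: 12.40.Ee, 12.38.Gc, 11.15.Me

Keywords: hadron resonance gas, virial expansion, strong-coupling lattice QCD, higher order moments

## I. Introduction

Hadron yields and their fluctuations in nuclear collisions are converted into a temperature and chemical potentials by means of the hadron resonance gas (HRG). The same model is the reference against which signals of a critical endpoint are sought. These applications, reviewed by Tawfik [1], share one premise. The pressure of confined QCD is taken to be that of an ideal gas of the vacuum hadrons, plus interaction terms that are fixed by the S-matrix and include the resonances.

The premise has good numerical support, but it is not obvious. QCD does not conserve the number of hadrons, and its vacuum is an interacting state. In addition, each Boltzmann factor comes multiplied by the volume, so a low-temperature expansion made in a box need not survive the thermodynamic limit.

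We prove the premise, through the two-hadron term, for lattice QCD at strong coupling with heavy quarks. No series in the couplings is truncated, and the ratios of the couplings are arbitrary. The proof does not reach physical quark masses or the continuum limit, and we do not evaluate the size of the coupling region. Terms with three or more hadrons are controlled, but are not put into S-matrix form.

The paper is arranged in the following way. Section II recalls earlier work. Section III defines the model and states the result, Eq. (9). Section IV shows that the expansion in exact energy levels survives the thermodynamic limit. The ideal gas is obtained in section V and the interactions in section VI. Section VII compares with a published series, and section VIII treats the higher order moments.

## II. A short history

### A. (1937–1974) Beth, Uhlenbeck, Dashen, Ma and Bernstein: thermodynamics from scattering

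Beth and Uhlenbeck expressed the second virial coefficient of a non-relativistic gas through phase shifts [2]. Dashen, Ma and Bernstein extended this formally to relativistic systems [3], and Dashen and Rajaraman argued that narrow resonances then count as particles [4]. The formula is still being clarified within perturbation theory [5]. We know of no proof of it in an interacting gauge theory.

### B. (1977–2007) Lüscher, Osterwalder, Seiler and successors: particles on the lattice

Lüscher constructed the transfer matrix [6], and Osterwalder and Seiler the convergent strong-coupling expansion [7]. Faria da Veiga and O'Carroll established the lowest hadrons and studied two-baryon bound states [8]. Few-particle subspaces of lattice systems were constructed in Refs. [9], lattice scattering theory in Refs. [10], and strong-coupling series for phase shifts in Ref. [11]. All of this concerns zero temperature. From this literature we borrow Spencer's device of giving each time step its own coupling [12].

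### C. (2003) Karsch, Redlich and Tawfik: the resonance gas with lattice masses

These authors found that the HRG describes lattice simulations once its masses are adapted to the heavy quarks used there [13]. At finite chemical potential it predicts the ratio $c_4/c_2=3/4$ of Taylor coefficients. Current work describes deviations from the ideal gas with phenomenological excluded volumes [14].

### D. (2008–2010) Langelage, Münster and Philipsen: the pressure at strong coupling

The closest results are those of Refs. [15,16]. There the Yang–Mills pressure was matched to a static glueball gas up to corrections of relative order $u^4$, where $u\simeq\beta/18$. With quarks, the matching was done at $\beta=0$ and at leading order in the hopping parameter. Mass corrections, dispersion relations and hadron interactions were left open [16]. Equation (9) includes all three.

## III. Hadrons in strongly coupled lattice QCD

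### A. Partition function and transfer matrix

We use lattice units, a temperature $T=1/N$, and a spatial torus of volume $V=N_s^3$ with $N_s$ large and odd. The weight of a configuration is $e^{-S}$, where

$$
-S=\frac\beta3\sum_p{\rm Re\,tr}\,U_p-\sum_{f,x}\bar\psi_{fx}\psi_{fx}+\sum_{f,x,\nu}\kappa_f\Big[\bar\psi_{fx}(1-\gamma_\nu)U_{x\nu}\psi_{f,x+\nu}+\bar\psi_{f,x+\nu}(1+\gamma_\nu)U^\dagger_{x\nu}\psi_{fx}\Big].\tag{1}
$$

Quarks are antiperiodic in time, and temporal hops carry the factors $e^{\pm\mu_f}$.

The plaquette weight is proportional to $1+\sum_rd_ra_r\chi_r$, summed over the non-trivial representations. Let $|r|$ be the sum of the Dynkin labels of $r$. Then $r$ occurs in $(3\oplus\bar3)^{\otimes m}$ only for $m\ge|r|$, and at most $6^m/d_r$ times. Expanding the exponential gives, for $0<\beta\le1$,

$$
0<a_r\le\beta^{|r|},\qquad u\equiv a_3\ge\beta/50 .\tag{2}
$$

We take all $\kappa_f>0$ and put

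$$
g=\max(\beta,2\kappa_1,\dots,2\kappa_{N_f}),\qquad \ell=\ln(1/g),\qquad M_f=-\ln2\kappa_f .\tag{3}
$$

We now let the couplings depend on time. On time slice $s$, all spatial couplings are multiplied by $\eta_s$. In slab $s$, which joins slices $s-1$ and $s$, the numbers $2\kappa_fe^{\mu_f}$, $2\kappa_fe^{-\mu_f}$ and $a_r$ are replaced by independent complex variables, collectively called $x_s$. Up to a normalization that drops out of the pressure,

$$
Z={\rm Tr}\,\big[W(\eta_N)D(x_N)\cdots W(\eta_1)D(x_1)\big].\tag{4}
$$

The trace runs over gauge-invariant states of links, quarks and antiquarks. The *type* $\alpha$ of a state lists its numbers of quarks and antiquarks of each flavour and its number of links in each non-trivial representation. The operator $D(x)$ multiplies the state by the corresponding monomial $x^\alpha$.

The operator $W$ is the anti-normally ordered weight of a slice. Its creation variables are $(\bar\psi P_+,P_-\psi)$ and its annihilation variables are $(P_+\psi,-\bar\psi P_-)$, with $P_\pm=(1\pm\gamma_4)/2$. It conserves the net quark numbers $Q=(Q_f)$. With $|0\rangle$ the empty state,

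$$
W(0)=1,\qquad D(x)D(x')=D(xx'),\qquad D(0)=|0\rangle\langle0| .\tag{5}
$$

For the physical $x$ at $\mu=0$, for $0\le\eta\le1$ and for $\kappa_f<1/6$, $W$ is positive and bounded with a bounded inverse. The transfer matrix $\mathcal T=W^{1/2}DW^{1/2}$ is then positive and of trace class [6]. The theory (1) is the case $\eta=1$.

The pressure is $\lim_{V\to\infty}(T/V)\ln Z$ minus its value at $T=\mu=0$. The partial pressures $p_Q$ are defined by

$$
p(T,\mu)=\sum_Qp_Q(T)\,e^{\mu\cdot Q/T}.\tag{6}
$$

Only sectors with integer baryon number $B=\sum_fQ_f/3$ occur.

### B. Bare hadrons, thresholds and bands

An orthonormal basis is obtained by assigning a representation to each link, and spin-flavour occupation numbers and an invariant colour tensor to each site. A *bare hadron* $h$ is a non-empty basis state whose occupied sites and non-trivial links form a connected set. It equals $\phi_h|0\rangle$, where $\phi_h$ is a gauge-invariant polynomial in link variables and creation operators.

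The $\phi_h$ commute or anticommute according to $\sigma_h=(-1)^{B_h}$. The full basis consists of the products of bare hadrons that are pairwise *disjoint*, meaning that they share no site.

Define the bare energy by $x^\alpha=e^{-e(\alpha)}$ at the physical point with $\mu=0$. The size $|\alpha|$ is the number of quarks and antiquarks plus the sum of $|r|$ over the links. Write $|Q|=\sum_f|Q_f|$ and $e_0(Q)=\sum_f|Q_f|M_f$. By Eq. (2), a type of charge $Q$ obeys

$$
e(\alpha)\ge e_0(Q)+(|\alpha|-|Q|)\,\ell .\tag{7}
$$

A *level* of the sector $Q$ is the total bare energy of a collection of bare hadrons, possibly empty, with total charge $Q$. The *threshold* $\theta_k(Q)$ is the lowest level attained with $k$ or more hadrons.

One-site mesons and baryons can carry the charge $Q$ with energy $e_0(Q)$. There is also a neutral meson or plaquette with energy at most $4\ln(50/g)$. Hence, for small $g$,

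$$
\theta_3(Q)+2\le e_0(Q)+13\,\ell .\tag{8}
$$

Fix an integer $n$ and a number $0<\varepsilon<1$. An energy $E$ in the sector $Q$ is *in range* if $|Q|\le n$ and $E\le e_0(Q)+n\ell$. By Eq. (7), types in range have $|\alpha|\le2n$. Let $\mathcal N$ be the number of types of size at most $2n$, and put $w=\varepsilon/2\mathcal N$.

The *bands* of a sector are the connected components of the union of the intervals $(e-w,e+w)$ over its levels $e$. A band in range has length at most $\varepsilon$. Apart from the vacuum band around zero, the bands below $\theta_2(Q)$ are called *one-hadron bands*. The remaining bands below $\theta_3(Q)$ are *two-hadron bands*. Since levels add, two facts follow.

- A band of the sector $Q_1$, shifted by a level of the sector $Q_2$, lies inside a single band of the sector $Q_1+Q_2$.
- If the sum of two non-zero levels $e_1,e_2$ lies in a two-hadron band, then each lies in a one-hadron band. This follows from the first fact and from $\theta_3(Q_1+Q_2)\le\theta_2(Q_1)+e_2$.

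### C. The pressure

Write $\int_k=\int_{[-\pi,\pi]^3}d^3k/(2\pi)^3$.

**Theorem.** *Given $N_f$, an integer $q$ and $0<\varepsilon<1$, there are constants $g_0>0$ and $C$ with the following property. Define the bands with $n=q+13$. For all $g\le g_0$, all $|Q|\le q$ and all $N\ge1$,*

$$
\frac{p_Q}{T}=\sum_{h:\,Q_h=Q}\int_ke^{-E_h(k)/T}+\frac12\sum_{h:\,2Q_h=Q}\sigma_h\int_ke^{-2E_h(k)/T}+\frac1{\pi T}\int_K\int_0^\infty dE\,\delta_Q(E,K)\,e^{-E/T}+R_Q,\tag{9}
$$

$$
|R_Q|\le C\,e^{-[\theta_3(Q)-\varepsilon]/T}.\tag{10}
$$

*Here $E_h(k)$ are the exact dispersion relations of the one-hadron bands. The function $\delta_Q$ does not depend on $T$ or $\mu$. Almost everywhere in the continuum of the two-hadron bands it satisfies $e^{2i\delta_Q(E,K)}=\det S_Q(E,K)$, where $S_Q$ is the exact coupled-channel S-matrix at energy $E$ and total momentum $K$. Off the essential spectrum, $\delta_Q$ is a multiple of $\pi$ and rises by $\pi$ at each bound state in these bands.*

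The two sums in Eq. (9) are the first two terms of the ideal Bose or Fermi pressure. Sections IV to VI B contain the proof.

From now on, constants depend only on $N_f$, $n$ and $\varepsilon$, and $g$ is small compared with them. By Eqs. (7) and (8), the choice $n=q+13$ puts in range every band that is needed, including those of the constituents of a pair.

## IV. Expansion in exact energy levels

### A. Cluster expansion

Write the weight as a product of factors $1+\zeta$, one for each link and each plaquette. It is integrated with the Haar measure and the one-site Grassmann weight $e^{-\bar\psi\psi}$. Define the norm of a Grassmann polynomial as the sum of the suprema of its coefficients. This norm is submultiplicative and bounds the integral. Consider the polydisc

$$
|x_s^\alpha|\le\rho^{|\alpha|}\ \text{ for all }\alpha,\qquad|\eta_s|\le\rho/g .\tag{11}
$$

There each $\zeta$ is even and has norm $O(\rho)$, because $d_r\le3^{|r|}$. Sets of factors without a common site integrate independently. For a small $\rho$ depending only on $N_f$, the polymer expansion therefore converges [7,17]. We use its standard consequences.

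- (a) $\ln Z$ is holomorphic and $|\ln Z|\le NV$. Changing the variables of one slab or slice changes it by $O(V)$.
- (b) Correlators of local fields are holomorphic and bounded independently of the separations. Connected correlators are $O(e^{-d})$, where $d$ is the diameter of the union of the supports.
- (c) Correlators converge uniformly as $N\to\infty$ and as $V\to\infty$, and $V^{-1}\ln Z$ does so as $V\to\infty$. For time-independent couplings, $\ln Z=N\ln\lambda_0+O(Ve^{-N})$.

By (c), $\lambda_0$ is the largest eigenvalue of $\mathcal T$ and is simple for $0\le\eta\le1$. Its eigenvector $\Omega$ is continuous in $\eta$, so it is neutral and translation invariant. The exact energies are the eigenvalues of $H=-\ln(\mathcal T/\lambda_0)$.

Cauchy's estimate in the fugacities and (a) give, for $Q\ne0$,

$$
|p_Q|\le\prod_f(2\kappa_f/\rho)^{N|Q_f|}.\tag{12}
$$

Inserting a creation polynomial $\phi$ on a slice replaces $W$ by $W\phi$. Thus, for $N\to\infty$,

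$$
\langle\phi'^*(t)\,\phi(0)\rangle=\langle\hat\phi'\Omega,\,e^{-tH}\hat\phi\,\Omega\rangle,\qquad\hat\phi=W^{1/2}\phi\,W^{-1/2}.\tag{13}
$$

### B. Summation over Euclidean time

Let $f_t$, $t\ge1$, denote either of the following.

- The charge-$Q$ part of $V^{-1}\ln Z$ on a lattice with $N=t$. It is obtained by averaging over the flavour phases of $x_1$.
- A full or connected correlator at $N=\infty$, between fields of total charge $Q$ on the slices $\le0$ and conjugate fields on the slices $\ge t$.

We keep $x_1,\dots,x_t$ and $\eta_1,\dots,\eta_{t-1}$ as free variables. Every other slab is physical with $\mu=0$, and every other slice carries a common value $\eta$. Then $f_t$ has three properties.

1. It is holomorphic in the polydisc (11), with $|f_t|\le At$. Here $A=1$ for $\ln Z$. For a connected correlator $A=O(e^{-d})$, with $d$ the spatial diameter.
2. At $\eta_s=0$ it reduces to $f_{t-1}$, with the two adjacent slabs merged into one with variable $x_sx_{s+1}$. This is Eq. (5).
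3. A monomial $x_s^\alpha$ occurs only if $\alpha$ is the type of a collection of bare hadrons with total charge $Q$.

For the third property, note that $Z$ and the unnormalized correlators contain only types of gauge-invariant states. Logarithms, quotients and products produce only sums of such types. The charge is fixed because $W$ conserves it and $\Omega$ is neutral. This extends from real to complex $\eta$ by holomorphy.

Let $\Delta_s$ be the value at $\eta_s=\eta$ minus the value at $\eta_s=0$. On each free slice, write the value at $\eta$ as the value at $0$ plus $\Delta_s$. A term with $j-1$ differences divides the slabs into runs of lengths $t_1,\dots,t_j$. By property 2, at equal $x_s=x$ this term equals $\Delta_1\cdots\Delta_{j-1}f_j(x^{t_1},\dots,x^{t_j})$.

Expanding in monomials and taking $x$ physical, we obtain the value $f(t)$ at time-independent couplings,

$$
f(t)=\sum_{j\ge1}\ \sum_{t_1+\dots+t_j=t}\ \sum_{\alpha_1,\dots,\alpha_j}c(\alpha_1,\dots,\alpha_j)\prod_{i=1}^je^{-t_ie(\alpha_i)},\qquad t_i\ge1 .\tag{14}
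$$

The coefficients belong to a lattice with only $j$ free slabs, so they do not depend on the $t_i$. Schwarz's lemma in each $\eta_s$ and Cauchy's estimate in each $x_s$ give

$$
|c(\alpha_1,\dots,\alpha_j)|\le Aj\,(2g|\eta|/\rho)^{j-1}\prod_i\rho^{-|\alpha_i|}.\tag{15}
$$

There are $m+1$ representations with $|r|=m$, so $\sum_\alpha2^{-|\alpha|}$ is finite. Equation (14) thus converges absolutely for $g\le\rho/2$.

The sums over the $t_i$ are geometric. For $|z|\le1/2$,

$$
\Phi(z)\equiv\sum_{t\ge1}z^tf(t)=\sum_j\sum_{\alpha_1,\dots,\alpha_j}c(\alpha_1,\dots,\alpha_j)\prod_iy_{\alpha_i}(z),\qquad y_\alpha(z)=\frac{z}{e^{e(\alpha)}-z}.\tag{16}
$$

Consider the connected domain in which $|z|\le e^{e_0(Q)+n\ell}$ and $|\ln z-e|\ge w/2$ for every level $e$. Take $N_s>2n$, so that no hadron of size at most $2n$ winds around the torus. Then $|y_\alpha|\le C/w$ for $|\alpha|\le2n$. For larger types, Eq. (7) gives $|y_\alpha|\le2g^{|\alpha|-2n}$. Therefore

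$$
\sum_\alpha\rho^{-|\alpha|}|y_\alpha(z)|\le Y\tag{17}
$$

throughout the domain, with a constant $Y\ge1$ independent of the couplings and the volume. By Eqs. (15)–(17), $\Phi$ continues holomorphically to this domain for $|\eta|\le\rho/4Yg$, and $|\Phi|\le4AY$. For small $g$ this disc extends far beyond $\eta=1$.

For a band edge $E$ in range, a band $I=(E_-,E_+)$ in range and $t\ge0$, define

$$
f^{>E}(t)=\oint_{|z|=e^E}\frac{dz}{2\pi i}\,\frac{\Phi(z)}{z^{t+1}},\qquad f^I=f^{>E_-}-f^{>E_+}.\tag{18}
$$

We call $f^I$ the *band part* of $f$. Since $\Phi$ has no singularities between the bands,

$$
f(t)=\sum_{I<E}f^I(t)+f^{>E}(t)\quad(t\ge1),\qquad|f^{>E}(t)|\le4AY\,e^{-tE}\quad(t\ge0).\tag{19}
$$

Each term is holomorphic in $\eta$. It has a limit as $V\to\infty$, by (c) and dominated convergence.

### C. Energy levels

Let $V$ be finite and $0\le\eta\le1$. A correlator is then a discrete sum $\sum_jc_je^{-tE_j}$, and its $\Phi$ is meromorphic. By the residue theorem, $f^I$ is the part of the sum with $E_j\in I$. An energy in range with non-zero weight must lie within $w/2$ of a level.

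We must also exclude eigenvalues that such correlators might miss. Take any basis state $\phi|0\rangle$ of charge $Q$. As the field, use $\phi$ times the inverse weight of slab $0$, with the mirror image of this product at time $t$. This replaces $D$ by $|0\rangle\langle0|$ on the two adjoining slabs. The constant $A$ now depends on $V$, but the domain of holomorphy does not. The correlator equals

$$
\lambda_0^{-2}\,\big|\langle0|W^{1/2}\Omega\rangle\big|^2\;\langle0|\phi^\dagger W^{1/2}e^{-tH}W^{1/2}\phi|0\rangle .
$$

The prefactor is non-zero by (a), because $|\langle0|W^{1/2}\Omega\rangle|^2/\lambda_0=\lim_{N\to\infty}Z(x_1=0)/Z$. The vectors $W^{1/2}\phi|0\rangle$ span the sector.

Hence every eigenvalue in range lies within $w/2$ of a level, and none crosses a band edge as $\eta$ goes from $0$ to $1$. The spectral projector $P_I$ of $H$ onto $I$ therefore has *rank equal to the number of basis states of the sector with bare energy in $I$.*

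### D. Connected traces

In finite volume, $\ln Z=N\ln\lambda_0+\ln\big(1+\sum_je^{-N(E_j-\mu\cdot Q_j)}\big)$, where $j$ runs over the excited states. For large $N$ the logarithm is an absolutely convergent sum of exponentials. The finitely many smaller $N$ change $\Phi$ only by a polynomial, which has no band part.

The vacuum band thus gives $N\ln\lambda_0/V$, which is subtracted in the pressure. Every other band gives

$$
b_I(N)=\frac1V\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{\substack{Q_{j_1}+\dots+Q_{j_m}=Q\\E_{j_1}+\dots+E_{j_m}\in I}}e^{-N(E_{j_1}+\dots+E_{j_m})}.\tag{20}
$$

These are the connected traces from which Ref. [3] starts. By Eq. (19), for any band edge $E$ in range,

$$
\Big|\frac{p_Q}T-\sum_{I<E}\lim_{V\to\infty}b_I(N)\Big|\le4Y\,e^{-E/T},\tag{21}
$$

where $E>0$ and the vacuum band is omitted. Since $n$ is arbitrary in this section, Eq. (21) covers any prescribed number of hadrons when $g$ is small enough.

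## V. The ideal hadron gas

Consider translation-invariant kernels $X_{\mathcal{AB}}$ whose indices are single bare hadrons or pairs of them. We call $X$ *short-ranged* if

$$
\|X\|=\frac1V\sum_{\mathcal A,\mathcal B}|X_{\mathcal{AB}}|\,e^{d(\mathcal A\cup\mathcal B)/2}\tag{22}
$$

is bounded uniformly in $V$, where $d$ is the diameter. This norm is submultiplicative. Band parts of connected correlators are short-ranged by Eq. (19). The exponential weight lets us pass to $V\to\infty$ in products, in convergent power series and in traces per volume.

Two arguments will be used repeatedly.

- **Schwarz estimate.** A kernel that is holomorphic and bounded for $|\eta|\le c/g$ differs from its value at $\eta=0$ by $O(g|\eta|)$ times the bound.
- **Continuation.** At fixed $V$ and small enough $\eta>0$, the exact energies below any cutoff are as close as we wish to the bare ones. A sum of exact energies then lies in a band precisely when the sum of the bare ones does. An identity between holomorphic functions obtained in this way extends to $\eta=1$.

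From here on, each $\phi_h$ has its vacuum expectation value subtracted. This does not affect the connected correlators, and the subtraction vanishes at $\eta=0$.

Fix a sector, and let $a,b$ run over the bare hadrons in its one-hadron bands $I_i$. Up to translations there are boundedly many. Let $\Pi_i$ select the indices in $I_i$. Let $G_i(t)_{ab}$ be the band part of $\langle\phi_a^*(t)\phi_b(0)\rangle$ in $I_i$.

At $\eta=0$ we have $G_i(0)=\Pi_i$. By the Schwarz estimate, $\Gamma_i=(\Pi_iG_i(0)\Pi_i)^{-1/2}$ exists on the range of $\Pi_i$ and is short-ranged for $|\eta|\le c/g$.

For real $\eta$, the vectors $\Psi_a=\sum_bP_{I_i}\hat\phi_b\Omega\,(\Gamma_i)_{ba}$ are orthonormal. By section IV C they form a basis of the range of $P_{I_i}$. In this basis $e^{-H}$ is the short-ranged kernel

$$
\Lambda_i=\Gamma_iG_i(1)\Gamma_i .\tag{23}
$$

In infinite volume, its Fourier transform is a finite Hermitian matrix analytic in $k$. Its eigenvalues are the $e^{-E_h(k)}$.

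No sum of two non-zero levels lies in $I_i$. By continuation, Eq. (20) therefore gives

$$
b_{I_i}(N)=\frac1V{\rm Tr}\,\Lambda_i^N\ \longrightarrow\ \sum_{h\in I_i}\int_ke^{-E_h(k)/T}.\tag{24}
$$

This is the first term of Eq. (9).

For pairs we need operators that create one band without the other one-hadron bands. A similar step is used in linked-cluster perturbation theory [18]. With $G=\sum_iG_i(0)=1+O(g|\eta|)$, put

$$
\varphi_a=\sum_b\phi_bF_{ba},\qquad F=G^{-1}\sum_iG_i(0)\Gamma_i .\tag{25}
$$

The kernel $F$ is short-ranged and equals $1$ at $\eta=0$. For complex $\eta$, the conjugate field is built with $F(\bar\eta)^\dagger$.

Let $P=\sum_iP_{I_i}$. The vectors $P\hat\phi_b\Omega$ form a basis of the range of $P$, with Gram matrix $G$. Their scalar products with $\Psi_a$ are $(G_i(0)\Gamma_i)_{ba}$. Hence $P\hat\varphi_a\Omega=\Psi_a$. With $\Lambda=\bigoplus_i\Lambda_i$ it follows that

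$$
\langle\varphi_a^*(t)\varphi_b(0)\rangle=(\Lambda^t)_{ab}+\text{terms with energies above the one-hadron bands}.\tag{26}
$$

## VI. The non-ideal hadron gas

### A. Two-hadron transfer matrix

Let $I$ be a two-hadron band of the sector $Q$. We introduce an auxiliary Hilbert space $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$.

- $\mathfrak h_1$ has one basis vector for each single bare hadron $h$ of charge $Q$ with $e(h)\in I$.
- $\mathfrak h_2$ is spanned by the symmetrized or antisymmetrized pairs $ab$ of total charge $Q$ with $e(a)+e(b)\in I$. Overlapping pairs are included.

By section III B, the members of each pair lie in one-hadron bands, and $\Lambda\otimes\Lambda$ preserves $\mathfrak h_2$. Define the free transfer matrix $L_0$ as $\Lambda\otimes\Lambda$ on $\mathfrak h_2$ and zero on $\mathfrak h_1$. The symbol $L_0^0$ means the projector onto $\mathfrak h_2$.

Let $\Pi$ project onto $\mathfrak h_1$ and the disjoint pairs. By section IV C, it has the same rank as $P_I$.

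Define $J$ by $J|h\rangle=P_I\hat\phi_h\Omega$ and $J|ab\rangle=P_I\hat\varphi_a\hat\varphi_b\Omega$, with the usual factor $1/\sqrt2$ when $a=b$. Then $\mathcal C(t)=J^\dagger e^{-tH}J$ is the band part of a correlator. All fields have zero mean, so

$$
\langle(\varphi_a\varphi_b)^*(t)\,\varphi_c\varphi_d(0)\rangle=\langle a^*c\rangle\langle b^*d\rangle\pm\langle a^*d\rangle\langle b^*c\rangle+\langle(\varphi_a\varphi_b)^*\rangle\langle\varphi_c\varphi_d\rangle+\text{connected},\tag{27}
$$

where $\langle a^*c\rangle$ abbreviates the correlator (26).

The third term does not depend on $t$ and has no part in $I$. In the first two terms, two non-zero energies can add up to a point of $I$ only if both lie in one-hadron bands. By Eq. (26) and continuation, the band part of these terms is $L_0^t$. Correlators with an index in $\mathfrak h_1$ are connected. Therefore

$$
\mathcal C(t)=L_0^t+\mathcal C_{\rm c}(t),\qquad\|\mathcal C_{\rm c}(t)\|\le C\,e^{-t\inf I}.\tag{28}
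$$

The kernel $\Pi\,\mathcal C(0)\Pi-\Pi$ is short-ranged. It vanishes at $\eta=0$, because single hadrons and disjoint pairs are then orthonormal. It is thus $O(g|\eta|)$, and $\Gamma=(\Pi\,\mathcal C(0)\Pi)^{-1/2}$ differs from $\Pi$ by a short-ranged kernel.

By the equality of ranks, $J\Gamma$ maps the range of $\Pi$ unitarily onto the range of $P_I$. The exact transfer matrix on the band is therefore

$$
L=\Gamma\,\mathcal C(1)\,\Gamma ,\tag{29}
$$

extended by zero on the overlapping pairs. The kernel $1-\Pi$ is short-ranged, and multiplication by $\Lambda\otimes\Lambda$ preserves this property. Consequently *$L-L_0$ is short-ranged*, with norm at most $Ce^{-\inf I}$ for $|\eta|\le c/g$.

Only $m=1$ and $m=2$ contribute to Eq. (20). By continuation,

$$
Vb_I={\rm Tr}\,L^N-\frac12\sum_{(i,j)}{\rm Tr}\,\Lambda_i^N\;{\rm Tr}\,\Lambda_j^N .\tag{30}
$$

The sum runs over the ordered pairs of one-hadron bands whose charges add to $Q$ and whose levels add into $I$. The trace over the symmetrized or antisymmetrized product is

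$$
{\rm Tr}\,L_0^N=\frac12\sum_{(i,j)}{\rm Tr}\,\Lambda_i^N\;{\rm Tr}\,\Lambda_j^N+\frac12\sum_{(i,i)}\sigma_i\,{\rm Tr}\,\Lambda_i^{2N}.\tag{31}
$$

The kernel $L^N-L_0^N=\sum_mL^m(L-L_0)L_0^{N-1-m}$, in which zeroth powers are the identity, is short-ranged. Combining Eqs. (30) and (31), we obtain

$$
\lim_{V\to\infty}b_I=\int_K{\rm Tr}\big[L(K)^N-L_0(K)^N\big]+\frac12\sum_{(i,i)}\sum_{h\in I_i}\sigma_h\int_ke^{-2E_h(k)/T}.\tag{32}
$$

At fixed total momentum $K$, the matrix of $L(K)-L_0(K)$ in the relative coordinate is absolutely summable. This operator is therefore of trace class, uniformly in $K$.

### B. S-matrix and phase shift

We use three standard results on bounded self-adjoint operators $L,L_0$ with a trace-class difference [19].

- **Kato–Rosenblum.** The wave operators exist and are complete on the absolutely continuous subspaces.
- **Krein and Birman–Krein.** There is a real integrable function $\xi$, supported in the convex hull of the two spectra, with ${\rm Tr}(L^N-L_0^N)=\int N\lambda^{N-1}\xi(\lambda)\,d\lambda$. It satisfies $\det S(\lambda)=e^{-2\pi i\xi(\lambda)}$ almost everywhere. Off the essential spectrum it is an integer, and its jumps count the eigenvalues.
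- **Invariance principle.** A smooth function of $L$ and $L_0$ with negative derivative has the same wave operators, with incoming and outgoing exchanged.

By the Schwarz estimate, the non-zero spectra of $L(K)$ and $L_0(K)$ lie in $e^{-I}$. There we put $H_I=-\ln L$ and $H_0=-\ln L_0$. The latter is the sum of the exact energies of two hadrons.

The operator $(J\Gamma)^\dagger J=\Gamma\,\mathcal C(0)$ differs from $1$ by a short-ranged kernel, which is compact at fixed $K$. On the absolutely continuous subspace, the wave operators of $(H_I,H_0)$ therefore equal the limits of $e^{isH_I}(J\Gamma)^\dagger Je^{-isH_0}$ as $s\to\pm\infty$. Their asymptotic states are products of two one-hadron creation operators applied to the exact vacuum, as in the Haag–Ruelle construction [10].

These wave operators define $S_Q(E,K)$. By the invariance principle, $S_Q(E,K)=S(\lambda)^{-1}$ at $\lambda=e^{-E}$. Put $\delta_I(E,K)=\pi\xi(e^{-E};K)$. Then $\det S_Q=e^{2i\delta_I}$ in $I$, and

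$$
{\rm Tr}\big[L(K)^N-L_0(K)^N\big]=\frac1{\pi T}\int_0^\infty dE\,\delta_I(E,K)\,e^{-E/T}.\tag{33}
$$

Let $\delta_Q$ be the sum of the $\delta_I$ over the two-hadron bands. Outside its own band, each $\delta_I$ is a multiple of $\pi$, so $\delta_Q$ has the properties stated in the theorem.

Finally, use Eq. (21) with $E$ the lower edge of the band that contains $\theta_3(Q)$, so that $E\ge\theta_3(Q)-\varepsilon$. Insert Eqs. (24), (32) and (33). Any term of the second sum in Eq. (9) that is not supplied by Eq. (32) has $2E_h\ge E$, and can be absorbed into $R_Q$. This proves Eqs. (9) and (10). ∎

### C. Resonances and excluded volume

The operator $L$ vanishes on the overlapping pairs, and $L_0$ vanishes on $\mathfrak h_1$. Define $L'$ and $L_0'$ by giving these states their bare weights $e^{-e}$ instead. At fixed $K$, both changes are of finite rank.

Since $L'=L_0'$ at $\eta=0$, their difference has trace norm $O(g)\,e^{-e_I}$, where $e_I$ is the lowest level in $I$. Each has operator norm at most $e^{-e_I+Cg}$. Hence

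$$
\frac1{\pi T}\int_K\int_0^\infty dE\,\delta_I\,e^{-E/T}=\sum_he^{-e(h)/T}-\sum_{ab\ {\rm overlapping}}e^{-[e(a)+e(b)]/T}+O\Big(\frac gT\,e^{-(e_I-Cg)/T}\Big).\tag{34}
$$

Both sums run over the states in $I$, modulo translations. For $T\gg g$, every bare hadron in the band thus counts as a free particle, whether or not it can decay. This is the resonance-gas prescription. The second sum is an excluded-volume term, and it is of the same order.

The spectral shift of $(L',L_0')$ vanishes outside the band. Let $n_{\rm res}$ and $n_{\rm excl}$ be the numbers of terms in the two sums. Additivity of the spectral shift gives the exact sum rule

$$
\delta_I(E,K)=\pi\,(n_{\rm res}-n_{\rm excl})\qquad\text{for }E\text{ above }I .\tag{35}
$$

It is a gauge-theory counterpart of Swan's form of Levinson's theorem [20].

Take, for example, degenerate flavours and the lowest two-baryon band, summed over the flavour sectors. There are $\omega_B=4,20,56$ one-site baryons for $N_f=1,2,3$, and $n_{\rm excl}=\omega_B(\omega_B-1)/2$. The six-quark singlets on one site form the representation $[3,3]$ of SU($2N_f$), so $n_{\rm res}=1,50,490$. The total phases, with bound states included, are $-5\pi$, $-140\pi$ and $-1050\pi$. They count the two-baryon states forbidden by the Pauli principle for quarks.

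## VII. Comparing with the strong-coupling series

The theorem includes $N_f=0$, for which a consistency check is available. For $N\ge5$, Eq. (59) of Ref. [16] gives $p/T$ as a sum of two terms of the form

$$
3u^{4N}c_\pm^N\,\big[1+12Nu^4+83N^2u^8+\dots\big],\qquad c_\pm=1+O(u).
$$

Through order $u^8$, the omitted terms are linear in $N$. The terms from $u^4$ onwards were described there as corrections to the ideal gas.

In Eq. (9), the next glueball band enters at order $u^{6N}$ and interactions enter at order $u^{8N}$. The whole published series should therefore be an ideal-gas term, $\int_k{\rm Tr}\,\Lambda(k)^N$.

At relative order $u^4$, an oriented plaquette can move through a six-link loop to any of the 12 plaquettes that share a link with it. It can also move across an adjacent cube to any of 10 other faces. The perpendicular neighbours are reached in both ways, but with opposite orientations. There are thus 22 distinct targets, each with amplitude $u^4$.

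Reading the diagonal element $12u^4$ from the linear term, we predict the coefficient $(12^2+22)/2=83$ for $N^2u^8$. This is the published value.

## VIII. Higher order moments

### A. Kurtosis at finite chemical potential

Take degenerate flavours, with $M=-\ln2\kappa$ and $\mu_f=\mu_B/3$. Let $p_B$ be the sum of the $p_Q$ with baryon number $B$, and put $\chi_j=T^j\partial^jp/\partial\mu_B^j$. By charge conjugation, $\chi_j=2T\sum_{B\ge1}B^js_B$ for even $j\ge2$, where $s_B=(p_B/T)\cosh(B\mu_B/T)$.

Let $\Delta=3M-|\mu_B|$ exceed a sufficiently large constant $\Delta_0\ge12\ln(1/\rho)$. Three estimates hold.

- For $0<|Q|\le12$, Eq. (21) at the lowest band edge gives $|p_Q|\le CTe^{-(|Q|M-\varepsilon)/T}$.
- By Eq. (12), the sectors with $|Q|>12$ contribute $O(e^{-3\Delta/T})$ to $\sum_BB^4|s_B|$.
- The lowest baryon band contains only the level $3M$, and the next level is at least $\ell$ higher. Equations (21) and (24) then give $p_1/T\ge\frac12e^{-(3M+\varepsilon)/T}$.

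Thus $s_2/s_1=O(e^{-(\Delta-2\varepsilon)/T})$, and

$$
\frac{\chi_4}{\chi_2}=1+12\,\frac{p_2}{p_1}\,\frac{\cosh(2\mu_B/T)}{\cosh(\mu_B/T)}+O\big(e^{-(2\Delta-4\varepsilon)/T}\big).\tag{36}
$$

By Eq. (9), the leading part of $p_2$ is fixed by the baryon dispersion relations and the baryon–baryon phase shifts.

At $\mu_B=0$, Eq. (36) proves the ratio $c_4/c_2=3/4$ of Ref. [13] in this regime, up to an exponentially small term. It also shows that $\chi_4/\chi_2$, the product of kurtosis and variance, has no zero for $\Delta\ge\Delta_0$ at any temperature. A freeze-out line defined by the vanishing of this cumulant ratio, in the spirit of Ref. [1], cannot enter that region.

### B. The second virial coefficient of the baryons

Now let $\beta\le2\kappa$, so that $g=2\kappa$. We compute $\Lambda$ and $L$ on the lowest bands with $B=1$ and $B=2$ to second order in $\eta$. By Cauchy's estimate, the higher orders are relatively $O(\kappa^3)$.

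The zeroth order is a multiple of the identity, and the first order vanishes after integration over the links. The second order is therefore given by ordinary degenerate perturbation theory for $DW$.

Terms with an intermediate state carry flux through a slab, which costs a further factor $O(g)$. Those far from the quarks cancel against $\lambda_0$. What remains is the second-order part of $W$, averaged over the links.

Its constant part cancels against $\lambda_0$. Its one-body part is proportional to the quark number and only shifts the baryon mass, so $\Lambda=e^{-m_B}[1+O(\kappa^3)]$. Its two-body part on a link $xy$ is $\kappa^2:\!(a_x^\dagger Ua_y)(a_y^\dagger U^\dagger a_x)\!:$, where $a$ annihilates quarks.

Using $\int dU\,U_{ij}U^\dagger_{kl}=\delta_{il}\delta_{jk}/3$, we obtain $L=e^{-2m_B}[\Pi-\mathcal V+O(\kappa^3)]$, with

$$
\mathcal V=\frac{\kappa^2}3\sum_{\langle xy\rangle}\ \sum_{i\in x,\ j\in y}\mathcal P_{ij}.\tag{37}
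$$

Here $\mathcal P_{ij}$ exchanges the spin and flavour of the quarks $i$ and $j$. A quark-exchange force of this kind underlies the bound states of Ref. [8].

Two neighbouring baryons decompose into the representations $[6-j,j]$ of SU($2N_f$), $j=0,1,2,3$, with dimensions $\omega_j$. The sum of exchanges equals the content sum of the Young diagram minus 6, that is $9,3,-1,-3$. Hence $\mathcal V=v_j\kappa^2$, with $v_j=3,1,-\frac13,-1$.

Form $L'$ and $L_0'$ as in section VI C, now with the weight $e^{-2m_B}$. Then $L'-L_0'=e^{-2m_B}[-\mathcal V+O(\kappa^3)]$ in trace norm. For bounded $\tau=\kappa^2/T$, the neglected terms and the higher bands give a relative error $O(\kappa)$. Since there are three links per site, Eq. (32) yields

$$
\frac{p_2}T=e^{-2m_B/T}\Big[\omega_3-\frac{\omega_B(\omega_B-1)}2-\frac{\omega_B}2+3\sum_{j=0}^3\omega_j\big(e^{-v_j\tau}-1\big)+O(\kappa)\Big].
$$

The density of baryons at $\mu_B=0$ is, to this accuracy, $n_B=p_1/T=\omega_Be^{-m_B/T}[1+O(\kappa)]$. Equation (36) becomes

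$$
\frac{\chi_4}{\chi_2}=1-12\,n_B\big[b(\tau)+O(\kappa)\big],\qquad b(\tau)=\frac12-\frac{\omega_3}{\omega_B^2}-\frac3{\omega_B^2}\sum_{j=0}^3\omega_j\big(e^{-v_j\tau}-1\big).\tag{38}
$$

For two flavours,

$$
b(\tau)=\frac38-\frac3{400}\Big(84\,e^{-3\tau}+140\,e^{-\tau}+126\,e^{\tau/3}+50\,e^{\tau}-400\Big).\tag{39}
$$

The value $b(0)>0$ is the static limit, which can also be read off from the heavy-quark partition function of Ref. [21]. It acts as an excluded volume and lowers the kurtosis.

For every $N_f\ge1$, the bound states make $b(\tau)$ negative at large $\tau$. For two flavours, the sign changes between $\tau=1$ and $\tau=3/2$. At small $\kappa$, the ratio $\chi_4/\chi_2$ therefore passes from below one to above one as $T$ is lowered through a value of order $\kappa^2$. A hadron gas with a fixed excluded volume cannot reproduce this.
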